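\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\GL{{\rm GL}}
\def\Sym{{\rm Sym}}
\def\Ad{{\rm Ad}}
\def\Nv{{\rm N}v}
\def\M{\mathbf M}
\def\PP{\mathbf P}
\def\one{\mathbf 1}
\def\ld{\underline{\delta}}
\def\ud{\overline{\delta}}

\begin{document}

\title[Beyond the extremal pairs in strong multiplicity one]{Beyond the extremal pairs in strong multiplicity one for GL(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the set of places at which the Hecke eigenvalues of two distinct unitary cuspidal automorphic representations for GL(2) over a number field differ. For non-dihedral representations we raise the lower bound on its density from $1/4$ to $1/3$, apart from quadratic twists of octahedral representations. For representations that are not twist-equivalent and not both dihedral we obtain the bound $4/7$, apart from four explicit families with densities $2/5$, $15/32$, $35/64$ and $9/16$. We also determine every density below $1/3$ that can occur.
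\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a number field, and write $\mathcal A_0(\GL_2(\A_F))$ for the set of unitary cuspidal automorphic representations of $\GL_2(\A_F)$. If $\pi$ is unramified at a finite place $v$, let $A_v(\pi)$ be its Langlands class there and $a_v(\pi)$ the trace of that class. For $\pi,\pi'\in\mathcal A_0(\GL_2(\A_F))$, with central characters $\omega,\omega'$, put
\[
S=S(\pi,\pi')=\{v\mid \pi_v,\pi'_v\text{ unramified},\ a_v(\pi)\ne a_v(\pi')\}.
\]
We write $\ld(S)$ for its lower Dirichlet density, and $\delta(S)$ for the density when it exists.

Suppose that $\pi\not\simeq\pi'$. Then $S$ is infinite \cite{JS81}, and in fact $\ld(S)\ge1/8$ by a theorem of Ramakrishnan \cite{Ra94}. Walji \cite{Wa14a} proved that $\ld(S)\ge1/4$ if neither representation is dihedral. For pairs that are not twist-equivalent he obtained the bound $2/9$ in general, $2/7$ if exactly one member is dihedral, and $2/5$ if neither is. Except for $2/7$, each of these constants is attained by a pair coming from Artin representations. We identify the pairs that come near the bounds, and show that all other pairs satisfy considerably larger ones.

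If $\pi$ is tetrahedral or octahedral, its projective image $\Gamma$ is $A_4$ or $S_4$ and has a normal Klein four-group $V$. We call the extension of $F$ with group $\Gamma/V$ the \emph{resolvent field} of $\pi$. In the octahedral case, $\eta$ denotes the quadratic Hecke character given by the sign character of $\Gamma$.

\begin{theorem}\label{t1}
Let $\pi,\pi'\in\mathcal A_0(\GL_2(\A_F))$ be distinct and non-dihedral. Then
\[
\ld(S)\ge\frac13,
\]
unless $\pi$ is octahedral and $\pi'\simeq\pi\otimes\chi$ with $\chi$ quadratic. In that case $\delta(S)=1/4$ if $\chi=\eta$, and $\delta(S)=5/16$ otherwise. If $\pi'$ is not a quadratic twist of $\pi$, then $\ld(S)\ge2/5$.
\end{theorem}

\begin{remark}
Walji expects the bound $3/8$ for representations that are neither dihedral nor octahedral. We obtain it in every case but one: when $\pi$ is not solvable polyhedral and $\pi'$ is a quadratic twist of $\pi$, we only reach $1/3$.
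\end{remark}

Our principal result concerns pairs that are not twists of one another.

\begin{theorem}\label{t2}
Let $\pi,\pi'\in\mathcal A_0(\GL_2(\A_F))$ be non-twist-equivalent, with $\pi$ non-dihedral. Then
\[
\ld(S)\ge\frac47,
\]
except in the following cases, where $S$ has the density indicated.
\begin{itemize}
\item[(i)] Neither representation is solvable polyhedral, $\omega=\omega'$, and $\Sym^3\pi\simeq\Sym^3\pi'$. Then $\delta(S)=2/5$.
\item[(ii)] Both are tetrahedral with the same resolvent field, and $\omega=\omega'$. Then $\delta(S)=15/32$.
\item[(iii)] Both are octahedral with the same resolvent field, and $\omega=\omega'$. Then $\delta(S)=35/64$.
\item[(iv)] $\pi$ is octahedral, $\pi'$ is dihedral with projective image $S_3$ cutting out the resolvent field of $\pi$, and $\omega'\in\{\omega,\omega\eta\}$. Then $\delta(S)=9/16$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c3}
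If exactly one of $\pi,\pi'$ is dihedral, then $\ld(S)\ge9/16$. If they are non-dihedral and non-twist-equivalent, and $\Sym^3\pi\not\simeq\Sym^3\pi'$, then $\ld(S)\ge15/32$. Both bounds are sharp over every number field.
\end{corollary}

\begin{remark}
The first bound replaces $2/7$. The second is the one predicted in \cite{Wa14a} for pairs that are neither dihedral nor icosahedral, with the icosahedral case excluded here by a condition on symmetric cubes. The pairs in (i) should be icosahedral (see \cite{Ra15}), but we do not attach Galois representations to them.
\end{remark}

Once dihedral pairs are allowed, infinitely many small densities occur. They can all be listed.

\begin{theorem}\label{t4}
Let $\pi,\pi'\in\mathcal A_0(\GL_2(\A_F))$ be distinct, with $\ld(S)<1/3$. Then either they are among the exceptions of Theorem~\ref{t1}, or they are induced from the same quadratic extension. Moreover $S$ has a density, and
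\begin{equation}\label{spec}
\delta(S)=\frac12\Big(1-\frac1m\Big)\Big(1-\frac1n\Big)
\end{equation}
for some integers $m,n\ge2$. If $\pi,\pi'$ are not twist-equivalent, then $\delta(S)=2/9$ or $\delta(S)\ge1/4$.
\end{theorem}

The next statement shows that none of the cases above is vacuous.

\begin{theorem}\label{t5}
Over every number field, each of the values \eqref{spec} is attained by a dihedral pair, and there are pairs of types {\rm(ii)}, {\rm(iii)} and {\rm(iv)}. Over $\Q$ there is a pair of type {\rm(i)}, and a non-dihedral, non-twist-equivalent pair with $\delta(S)=23/40$.
\end{theorem}

Since $23/40=4/7+1/280$, the constant in Theorem~\ref{t2} is close to the best possible for its list of exceptions. For non-polyhedral representations it is conjectured in \cite{Wa14a} that $\ld(S)\ge1/2$, and that $\delta(S)=1$ for non-twist-equivalent pairs. We do not prove these conjectures. In Section~\ref{s5-3} we show that neither $1/3$ nor $4/7$ can be improved using only moments of Hecke eigenvalues of degree at most nine.

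As in \cite{Ra94,Wa14a}, the proofs combine positivity with the behaviour of Rankin--Selberg $L$-functions at $s=1$. For trivial central characters and eigenvalues $x,y$, the bound $2/5$ amounts to computing the mean square of $1-(x-y)^2/5$. We use instead
\[
1-\tfrac17(x-y)^2(xy+3).
\]
Its square contains $x^5y^3$ and $x^6y^2$. We control these terms by the lift from $\GL(2)\times{\rm GSp}(4)$ to $\GL(8)$ that Chenevier and Gan \cite{CG25} obtained from triality. No cuspidality criterion for this lift is needed, because each moment that we cannot evaluate either has a favourable sign or allows a better polynomial. The lift rests on the stable twisted trace formula, and hence on the twisted weighted fundamental lemma, for which see \cite{HD26}. It is used only in Section~\ref{s2-4}, so Theorems~\ref{t1} and~\ref{t4} and the bound $9/16$ do not depend on it.

We mention some related work. Chiriac--Jorza \cite{CJ19}, Wong \cite{Wo22} and Tsang \cite{Ts24} compare Hecke eigenvalues or their absolute values by similar methods. The closest result to Theorem~\ref{t2} is due to Blomer, Brumley and Radziwi\l\l\ \cite[Theorem 3.7]{BBR26}. For ${\rm PGL}(2)$ over $\Q$, under hypotheses that include $\Sym^4\pi\not\simeq\Sym^4\pi'$, they separate the Hecke eigenvalues on a set of primes of density exceeding $1/2$. Our Propositions~\ref{twist} and~\ref{mixed} are in the spirit of the bounds in \cite{Wa14b} on how often an eigenvalue takes a given value. The set of densities that occur as the rank varies is studied in \cite{Wa15}.

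Section~\ref{s1} collects the results that we use. Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{s2} and~\ref{s3}, Theorem~\ref{t4} in Section~\ref{s4}, and Theorem~\ref{t5} in Section~\ref{s5}.

\section{Preliminaries}\label{s1}

We ignore finite sets of places throughout. We regard $a=a_v(\pi)$ and $b=a_v(\pi')$ as functions of $v$, and do the same for Hecke characters, which are always unitary. Put $\xi=\omega'/\omega$ and $E=\{v\mid a=b\}$. Unitarity gives $a=\omega\bar a$ and $b=\omega'\bar b$, so
\begin{equation}\label{xi}
a=b\quad\Longrightarrow\quad \xi=1\ \text{ or }\ a=b=0 .
\end{equation}
The \emph{mean} of a function $f$ of $v$ is
\[
\M(f)=\lim_{s\to1^+}\frac{\sum_v f(v)\Nv^{-s}}{-\log(s-1)},
\]
provided that the series converges absolutely for $s>1$ and the limit exists. The lower and upper limits for an indicator function give $\ld$ and $\ud$. Thus $\ld(S)=1-\ud(E)$, and $\ud(E)\le\M(f)$ whenever $f\ge\one_E$. Orders of characters may be infinite, and $1/\infty=0$.

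\subsection*{Polyhedral representations and symmetric powers}
We call $\pi$ \emph{solvable} if it corresponds to a representation of the Weil group $W_F$ of dihedral, tetrahedral or octahedral type. For $0\le i\le4$ put
\[
\pi^{(i)}=\Sym^i\pi\otimes\omega^{-\lfloor i/2\rfloor},
\]
so that $\pi^{(2)}=\Ad\,\pi$. These are automorphic \cite{GJ78,KS02a,Ki03}, and $a_v(\pi^{(i)})=p_i(a)$, where
\[
p_0=1,\quad p_1=a,\quad p_2=|a|^2-1,\quad p_3=a(|a|^2-2),\quad p_4=|a|^4-3|a|^2+1 .
\]
The adjoint lift is cuspidal if $\pi$ is non-dihedral, and it determines $\pi$ up to twist \cite{Ra00}. By \cite{KS02b}, all the $\pi^{(i)}$ are cuspidal if $\pi$ is non-solvable. If $\pi$ is solvable, then $\pi^{(4)}$ is not cuspidal, and in the tetrahedral and octahedral cases it has a cuspidal summand of degree three.

\subsection*{Tensor products}
By \cite{Ra00} there is an automorphic representation of $\GL(4)$ with classes $A_v(\pi)\otimes A_v(\widetilde{\pi}')$, and hence with traces $a\bar b$.

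The theorem of Chenevier and Gan \cite[Theorems 1.1(ii) and 6.9]{CG25} is as follows. \emph{Let $\sigma$ be a cuspidal representation of $\GL_4(\A_F)$ of symplectic type and $\tau$ a cuspidal representation of $\GL_2(\A_F)$, with arbitrary central characters. Then there is an automorphic representation of $\GL_8(\A_F)$ whose class at almost every $v$ is $A_v(\sigma)\otimes A_v(\tau)$.}

We have
\begin{equation}\label{wedge}
\Lambda^2A_v(\pi^{(3)})=\omega\cdot\big(A_v(\pi^{(4)})\oplus1\big).
\end{equation}
So if $\pi$ is non-solvable, the exterior square $L$-function of $\pi^{(3)}$ twisted by $\omega^{-1}$ has a pole at $s=1$. Thus $\pi^{(3)}$ is of symplectic type, and comes from a generic cuspidal representation of ${\rm GSp}(4)$ \cite[Theorem 12.1]{GT11}. It follows that $p_3(a)\bar b$ is the trace function of an automorphic representation of $\GL(8)$.

\subsection*{Rankin--Selberg $L$-functions}
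Let $\sigma,\tau$ be unitary cuspidal representations of general linear groups. The incomplete Euler product $L^T(s,\sigma\times\widetilde\tau)$ converges absolutely for ${\rm Re}(s)>1$. At $s=1$ it has a simple pole if $\sigma\simeq\tau$, and is holomorphic and non-zero otherwise \cite{JS81,Sh81}.

Let $B_v\ge1$ be the largest absolute value of an eigenvalue of $A_v(\pi)$ or $A_v(\pi')$. The next lemma applies to all the lifts above and to their twists.

\begin{lemma}\label{mean}
Let $\Pi,\Pi'$ be automorphic representations of general linear groups. Suppose that for almost all $v$ their classes have determinant of absolute value $1$ and eigenvalues of absolute value at most $B_v^4$. Then their cuspidal supports $(\sigma_i)$ and $(\sigma'_j)$ are unitary, and
\[
\M\big(a_v(\Pi)\overline{a_v(\Pi')}\big)=\#\{(i,j)\mid\sigma_i\simeq\sigma'_j\}.
\]
\end{lemma}

\begin{proof}
The series $\sum|a|^8\Nv^{-s}$ converges for $s>1$. Indeed, $|a|\le2$ if $\pi$ is solvable, and otherwise we use $L^T(s,\pi^{(4)}\times\pi^{(4)})$. The same holds for $b$. Since $B_v\le1+\max(|a|,|b|)$, the series $\sum B_v^8\Nv^{-s}$ converges for $s>1$.

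If some $\sigma_i$ were not unitary, the condition on determinants would give $t>0$ such that almost every $A_v(\Pi)$ has an eigenvalue of absolute value at least $\Nv^t$. This contradicts the convergence just proved.

Finally $B_v\le\Nv^{7/64}$ by \cite{BB11}, so
\[
\sum_v\sum_{k\ge2}B_v^{8k}\Nv^{-k}\ll\sum_vB_v^8\Nv^{-9/8}<\infty .
\]
Hence $\log L^T(s,\sigma_i\times\widetilde\sigma'_j)=\sum_v a_v(\sigma_i)\overline{a_v(\sigma'_j)}\Nv^{-s}+O(1)$ as $s\to1^+$, and the formula follows.
\end{proof}

\subsection*{Twists and base change}
Let $L/F$ be cyclic of prime degree $\ell$. By \cite{AC89}, the base change $\sigma_L$ of a cuspidal representation $\sigma$ of $\GL(n)$ fails to be cuspidal exactly when $\sigma$ is invariant under twisting by the characters of ${\rm Gal}(L/F)$. In that case $\ell\mid n$, and $\sigma_L$ is a sum of $\ell$ cuspidal representations of degree $n/\ell$.

\begin{lemma}\label{orth}
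Let $\pi$ be non-solvable, let $\chi$ be a Hecke character, and let $0\le i,j\le4$.
\begin{itemize}
\item[(a)] If $L/F$ is cyclic of prime degree, then $\pi_L$ is cuspidal and non-solvable.
\item[(b)] $\M(p_i(a)\overline{p_j(a)}\chi)$ equals $\M(\chi)$ if $i=j$, and is zero otherwise.
\item[(c)] If $\pi'$ is non-dihedral and is not a twist of $\pi$, then $\M(p_i(a)p_2(b)\chi)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\pi$ is non-dihedral, $\pi_L$ is cuspidal. If it were solvable, then $\pi_L^{(4)}$ would not be cuspidal. So $[L:F]=5$, and $\pi_L^{(4)}$ would be a sum of five characters. But then $\Ad\,\pi_L$ is cuspidal, so $\pi_L$ is tetrahedral or octahedral and $\pi_L^{(4)}$ has a summand of degree three. This is a contradiction.

(b) We must show that $\pi^{(i)}$ has no non-trivial self-twist. Such a character has finite order, so some power of it has prime order. Over the corresponding cyclic extension $L$, the representation $\pi_L^{(i)}$ would not be cuspidal, contrary to (a).

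(c) Suppose that $\Ad\,\pi\otimes\chi\simeq\Ad\,\pi'$. Comparing central characters gives $\chi^3=1$, while self-duality and (b) give $\chi^2=1$. So $\Ad\,\pi\simeq\Ad\,\pi'$, which is excluded. Now apply Lemma~\ref{mean}.
\end{proof}

\section{Proof of Theorems~\ref{t1} and~\ref{t2}: the non-solvable cases}\label{s2}

In this section $\pi$ is non-solvable.

\subsection{Twist-equivalent pairs}
The function $g_0=(1-p_2(a)+p_4(a))/3$ equals $1$ where $a=0$. By Lemma~\ref{orth}(b), $\M(g_0^2\chi)=\M(\chi)/3$ for every $\chi$.

\begin{proposition}\label{twist}
If $\pi'=\pi\otimes\chi$ with $\chi$ of order $r\ge2$, then $\ld(S)\ge\frac23(1-\frac1r)$.
\end{proposition}

\begin{proof}
For a positive integer $n\le r$ let $W=n^{-2}|1+\chi+\dots+\chi^{n-1}|^2$. Then $0\le W\le1$, $\M(W)=1/n$, and $W=1$ where $\chi=1$. Therefore $\one_E\le W+(1-W)g_0^2$, and the right side has mean $\frac1n+\frac13(1-\frac1n)$. Take $n=r$, or let $n\to\infty$ if $r$ is infinite.
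\end{proof}

\subsection{One solvable representation}

\begin{proposition}\label{mixed}
If $\pi'$ is solvable, then $\ud(E)\le23/55<3/7$.
\end{proposition}

\begin{proof}
\emph{Suppose that $\pi'$ is dihedral}, induced from a character $\mu$ of a quadratic extension $K$ with non-trivial automorphism $\tau$. At inert places $b=0$. Using $g_0^2$, we see that these places contribute at most $1/6$ to $\ud(E)$.

We count the split places over $K$, where $\pi_K$ is non-solvable and $b=\mu+\mu^\tau$. With $t=|b|^2$, put
\[
\Phi=\sum_{i=0}^4|p_i(b)|^2=t^4-5t^3+8t^2-3t+3
=\Big(t^2-\frac52t+\frac35\Big)^2+\frac{11}{20}t^2+\frac{66}{25}.
\]
The function $f=\Phi^{-1}\sum_{i=0}^4p_i(a)\overline{p_i(b)}$ equals $1$ where $a=b$. By uniform approximation with Laurent polynomials, Lemma~\ref{orth}(b) over $K$ remains true when $\chi$ is replaced by a continuous function of $(\mu,\mu^\tau)$. The errors are controlled because $\M_K(|p_i(a)|^2)=1$. Hence $\M_K(|f|^2)=\M_K(1/\Phi)$, and
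\[
\ud(E)\le\frac16+\frac12\M_K(1/\Phi)\le\frac16+\frac{25}{132}<\frac{23}{55}.
\]
If $\pi'$ has projective image $V$, then $\mu/\mu^\tau$ is quadratic. So $t$ takes each of the values $0$ and $4$ with density $1/2$ over $K$, and $\Phi$ is $3$ or $55$ accordingly. In this case
\begin{equation}\label{klein}
\ud(E)\le\frac16+\frac14\Big(\frac13+\frac1{55}\Big)=\frac{14}{55}.
\end{equation}

\emph{Suppose that $\pi'$ is tetrahedral}, with cubic resolvent field $L$. At the places inert in $L$ we have $|b|=1$, so $(1-p_4(a))/2$ equals $1$ where $a=b$. By Lemma~\ref{orth}(b), these places contribute at most $\frac23\cdot\frac12$. Applying \eqref{klein} to $\pi_L$ and $\pi'_L$, we obtain $\ud(E)\le\frac13+\frac13\cdot\frac{14}{55}=\frac{23}{55}$.

\emph{Suppose that $\pi'$ is octahedral}, and let $K$ be the quadratic extension over which it becomes tetrahedral. The split places contribute at most $\frac12\cdot\frac{23}{55}$. At inert places $|b|^2\in\{0,2\}$, so $p_2(b)=\pm1$ and $p_4(b)=-p_2(b)$. Put $h=p_2(a)-p_4(a)$. At these places the function
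\[
\tfrac19\big(1+2p_2(b)h+h^2\big)=\tfrac19\big(1+p_2(b)h\big)^2
\]
is non-negative, and equals $1$ where $a=b$. Applying Lemma~\ref{orth}(b),(c) to the left side, we find that the inert places contribute at most $\frac12\cdot\frac13$. The total is less than $23/55$.
\end{proof}

\subsection{Two non-solvable representations}
For the rest of the section, $\pi'$ is non-solvable and is not a twist of $\pi$. The first bound below is Walji's. We need its proof with a character inserted.

\begin{proposition}\label{central}
We have $\ud(E)\le3/5$. If $\omega\ne\omega'$, then $\ud(E)\le17/40<3/7$.
\end{proposition}

\begin{proof}
Put
\[
f_1=\tfrac15\big(3+2a\bar b-p_2(a)-p_2(b)\big),\qquad
f_0=\tfrac14\big(1-p_2(a)-p_2(b)+p_4(a)\big).
\]
Then $f_1=1$ on $E$, and $f_0=1$ where $a=b=0$. Let $e,e'$ both belong to the list $1,a\bar b,p_2(a),p_2(b)$, or both to the list $1,p_2(a),p_2(b),p_4(a)$. Then $\M(e\overline{e'}\chi)$ is $\M(\chi)$ if $e=e'$, and is zero otherwise. This follows from Lemmas~\ref{mean} and~\ref{orth} and the identities
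\[
|a\bar b|^2=(1+p_2(a))(1+p_2(b)),\qquad ap_2(a)=p_3(a)+a .
\]
Hence $\M(|f_1|^2\chi)=\frac35\M(\chi)$ and $\M(f_0^2\chi)=\frac14\M(\chi)$ for all $\chi$. This gives the first bound.

If $\xi\ne1$, then $W=|1+\xi|^2/4$ has mean $1/2$. By \eqref{xi} we have $\one_E\le W|f_1|^2+(1-W)f_0^2$, and the right side has mean $\frac3{10}+\frac18=\frac{17}{40}$.
\end{proof}

\subsection{Equal central characters}\label{s2-4}
Assume now that $\omega=\omega'$. Choose a square root of $\omega$ at each place, and write $a=\omega^{1/2}x$ and $b=\omega^{1/2}y$. Then $x$ and $y$ are real.

Let $U_i$ be the monic polynomials defined by $U_i(2\cos\theta)=\sin((i+1)\theta)/\sin\theta$. They are orthonormal for the Sato--Tate measure, whose even moments are $1,1,2,5,14,\dots$, and they satisfy $U_iU_j=U_{i+j}+U_{i+j-2}+\dots+U_{|i-j|}$. For $i+j$ even put
\[
P_{ij}=U_i(x)U_j(y),\qquad m_{ij}=\M(P_{ij}).
\]
These do not depend on the square roots chosen.

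\begin{lemma}\label{moments}
The means $m_{ij}$ exist for even $i+j\le8$, and have the following properties.
\begin{itemize}
\item[(a)] For $i=3,4$, we have $m_{ii}=1$ if $\pi^{(i)}\simeq\pi'^{(i)}$, and $m_{ii}=0$ otherwise. Moreover $m_{33}\le m_{44}$.
\item[(b)] $m_{80}=m_{08}=0$, and $m_{ij}=0$ if $0<i+j\le6$ and $(i,j)\ne(3,3)$.
\item[(c)] $m_{71}$, $m_{17}$, $m_{62}$, $m_{26}$, $m_{53}+m_{33}$ and $m_{35}+m_{33}$ are non-negative integers.
\end{itemize}
\end{lemma}

\begin{proof}
For $i,j\le4$ we have $P_{ij}=p_i(a)\overline{p_j(b)}$, so Lemma~\ref{mean} evaluates $m_{ij}$. The inequality in (a) follows from \eqref{wedge} and strong multiplicity one. Expanding $\M(U_3(x)^2)=\M(U_4(x)^2)=1$ gives $m_{60}=m_{80}=0$. The product $P_{40}P_{11}=P_{51}+P_{31}$ pairs a cuspidal representation of $\GL(5)$ with a representation of $\GL(4)$, so $m_{51}=0$.

The real function $P_{31}=p_3(a)\bar b$ is the trace function of an automorphic representation of $\GL(8)$. We have
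\begin{gather*}
P_{31}P_{40}=P_{71}+P_{51}+P_{31}+P_{11},\qquad P_{31}P_{04}=P_{35}+P_{33},\\
P_{31}^2=\sum_{i=0,2,4,6}(P_{i0}+P_{i2}).
\end{gather*}
By Lemma~\ref{mean}, the three means are non-negative integers and the last is positive. They equal $m_{71}$, $m_{35}+m_{33}$ and $1+m_{62}$. The remaining assertions follow on interchanging $\pi$ and $\pi'$.
\end{proof}

Write $\langle Q\rangle$ for the integral of a polynomial $Q(x,y)$ against the product of two Sato--Tate measures. Suppose that $m_{33}=0$, that $Q(-x,-y)=Q(x,y)$, and that $\deg Q\le8$. Expanding $Q$ in terms of the $P_{ij}$ gives
\begin{equation}\label{top}
\M(Q)=\langle Q\rangle+\sum_{i=1}^7 q_i\,m_{i,8-i},
\end{equation}
where $q_i$ is the coefficient of $x^iy^{8-i}$ in $Q$.

\begin{proposition}\label{generic}
If $\pi^{(4)}\not\simeq\pi'^{(4)}$, then $\ud(E)\le3/7$.
\end{proposition}

\begin{proof}
Here $m_{33}=m_{44}=0$, and so $m_{53},m_{35}\ge0$. Define $f$ by
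\[
7f=7-(x-y)^2(xy+3)=3-P_{20}-P_{02}+2P_{11}-P_{31}-P_{13}+2P_{22}.
\]
Then $f=1$ on $E$, and $\langle49f^2\rangle=21$ by orthonormality. The part of $49f^2$ of degree eight is $x^2y^2(x-y)^4$. By \eqref{top},
\[
49\,\M(f^2)=21+m_{62}+m_{26}-4(m_{53}+m_{35}).
\]
This proves the proposition if $m_{62}=m_{26}=0$.

Otherwise, by integrality and symmetry, we may suppose that $m_{62}\ge1$. Define $h$ by
\[
3h=1-P_{20}-P_{02}+2P_{22}-2P_{40}.
\]
Since $U_2^2=U_4+U_2+1$, we have $h=1$ on $E$. The part of $9h^2$ of degree eight is $4x^4(x^2-y^2)^2$. So \eqref{top} gives $9\,\M(h^2)=11-8m_{62}\le3$, and $\ud(E)\le1/3$.
\end{proof}

The local analysis that begins the next proof is related to Ramakrishnan's study of pairs with the same symmetric cube \cite{Ra15}.

\begin{proposition}\label{ico}
Suppose that $\pi^{(4)}\simeq\pi'^{(4)}$. If $\pi^{(3)}\simeq\pi'^{(3)}$, then $\delta(S)=2/5$. Otherwise $\ld(S)\ge23/40>4/7$.
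\end{proposition}

\begin{proof}
The eigenvalues of $A_v(\pi^{(4)})$ are $1,u^{\pm1},u^{\pm2}$, where $u+u^{-1}=c:=x^2-2$. With $c'=y^2-2$, the hypothesis therefore gives $\{c,c^2-2\}=\{c',c'^2-2\}$. If $c\ne c'$, then $c'=c^2-2$ and $c=c'^2-2$, whence $c+c'=cc'=-1$. So on the set $R=\{v\mid x^2\ne y^2\}$ we have
\[
x^2+y^2=3,\qquad xy=\pm1,\qquad (x^2-y^2)^2=5 .
\]
In particular $\one_R=(P_{20}-P_{02})^2/5$, and $\delta(R)=2/5$. The set $S$ is the disjoint union of $R$ and $R'=\{v\mid y=-x\ne0\}$. Put $d=(x-y)^2$, which has mean $2$.

Suppose that $\pi^{(3)}\simeq\pi'^{(3)}$. Then $U_3(x)=U_3(y)$, so $x^2+xy+y^2=2$ on $S$. This gives $d=5\cdot\one_R+8\cdot\one_{R'}$. Taking means, we find that $\delta(R')=0$, as required.

Suppose instead that $m_{33}=0$. By \eqref{top}, $\M(xy(x^2-y^2)^2)=0$. So the subsets of $R$ on which $d=1$ and $d=5$ have density $1/5$ each. Since $m_{44}=1$, we also have
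\[
10=25\,\delta(R)=\M\big((x^2-y^2)^4\big)=12+6-4(m_{62}+m_{26}),
\]
and thus $m_{62}+m_{26}=2$. Again by \eqref{top}, $\M(d^2)=10$, $\M(d^3)=70$, and
\[
\M(d^4)=588+70+28\cdot2-56(m_{53}+m_{35})-8(m_{71}+m_{17})\le714 .
\]
We subtract $\M(\one_Rd^k)=(1+5^k)/5$ to obtain
\[
\M(\one_{R'}d)=\tfrac45,\quad \M(\one_{R'}d^2)=\tfrac{24}5,\quad
\M(\one_{R'}d^3)=\tfrac{224}5,\quad \M(\one_{R'}d^4)\le\tfrac{2944}5 .
\]
For $q=d(20-d)/64$ these give $\M(\one_{R'}q)=7/40$ and $\M(\one_{R'}q^2)\le7/40$. As $1\ge2q-q^2$, we conclude that $\ld(R')\ge7/40$. Hence $\ld(S)\ge\frac25+\frac7{40}=\frac{23}{40}$.
\end{proof}

\section{Proof of Theorems~\ref{t1} and~\ref{t2}: the solvable cases}\label{s3}

Let $\pi,\pi'$ be solvable, corresponding to $\rho,\rho':W_F\to{\rm U}(2)$. Let $G$ be the closure of the image of $(\rho,\rho')$, with Haar probability measure $\PP$. We view $a$, $b$ and $\xi$ as functions on $G$.

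By Brauer induction, the $L$-function of a non-trivial irreducible representation of $G$ is holomorphic and non-zero at $s=1$. So the Frobenius classes are equidistributed in $G$ in the sense of Dirichlet density. The set $\{a=b\}$ is real analytic, so its boundary has measure zero. Therefore
\[
\delta(E)=\PP(a=b).
\]

Let $\Gamma,\Gamma'\subset{\rm SO}(3)$ be the two projective images of $G$. In this section $\Gamma$ is $A_4$ or $S_4$. The function $|a|^2$ factors through $\Gamma$, and its values on the cosets of $V$ are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
coset & $V$ & coset of a $3$-cycle & odd coset\\ \hline
values of $|a|^2$ & $4,0,0,0$ & $1,1,1,1$ & $2,2,0,0$
\end{tabular}
\end{center}

\begin{proposition}\label{soltwist}
Let $\pi'=\pi\otimes\chi$ with $\chi\ne1$. If $\chi^2\ne1$, then $\delta(S)\ge5/12$. If $\chi^2=1$ and $\pi$ is tetrahedral, then $\delta(S)=3/8$. If $\chi^2=1$ and $\pi$ is octahedral, then $\delta(S)$ is $1/4$ for $\chi=\eta$ and $5/16$ otherwise.
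\end{proposition}

\begin{proof}
We have $\delta(S)=\PP(a\ne0,\ \chi\ne1)$. Also $\PP(a\ne0)$ is $3/4$ for $A_4$ and $5/8$ for $S_4$. Let $j$ be the order of $\chi$ on the kernel of $G\to\Gamma$. On each fibre of this map, the probability that $\chi=1$ is at most $1/j$. So $j\ge3$ gives $\delta(S)\ge\frac23\cdot\frac58=\frac5{12}$.

If $j=1$, then $\chi$ is a character of $\Gamma$. For $A_4$ it is cubic and $\delta(S)=2/3$. For $S_4$ it is $\eta$ and $\delta(S)=1/4$.

If $j=2$, then $\chi^2$ is a character of $\Gamma$. When it is trivial, $\delta(S)=\frac12\PP(a\ne0)$. When it is not, $\delta(S)\ge2/3$ for $A_4$, and $\delta(S)=\frac14+\frac12\cdot\frac38=\frac7{16}$ for $S_4$.
\end{proof}

\begin{proposition}\label{solv}
Suppose that $\pi'$ is not a twist of $\pi$. In cases {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem~\ref{t2}, $\delta(E)$ is $17/32$, $29/64$ and $7/16$ respectively. In all other cases $\delta(E)\le5/12<3/7$.
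\end{proposition}

\begin{proof}
By Goursat's lemma, the image $H$ of $G$ in $\Gamma\times\Gamma'$ is the fibre product over a common quotient $\Delta=\Gamma/N\simeq\Gamma'/N'$. The group $\Gamma'$ is $A_4$, $S_4$, a finite dihedral group or ${\rm O}(2)$. If $N=1$, it follows that $N'=1$. An isomorphism between two tetrahedral or two octahedral subgroups of ${\rm SO}(3)$ is given by conjugation, so we would have $\Ad\,\rho\simeq\Ad\,\rho'$, which is excluded. Hence $N\supset V$, and $\Delta$ is $1$, $C_2$, $C_3$ or $S_3$.

The kernel $C$ of $G\to H$ consists of pairs of scalars $(c,c')$. Let $j$ be the order of its character $c'/c$, whose square is $\xi|_C$. The commutator of lifts of two distinct involutions in $V\times1$ is $(-1,1)$. So $j$ is even or infinite, and $j=2$ exactly when $\xi$ factors through $H$. Put
\[
z=\PP(a=b=0),\qquad e=\PP(|a|=|b|\ne0).
\]
These can be computed in $H$. Where $|a|=|b|\ne0$ we have $(b/a)^2=\xi$. Averaging over $C$ therefore gives
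\begin{equation}\label{avg}
\delta(E)\le z+\frac ej,\qquad\text{and}\qquad
\delta(E)=z+\tfrac12\PP(|a|=|b|\ne0,\ \xi=1)\ \text{ if } j=2.
\end{equation}

Given the component in $\Gamma'$, the component in $\Gamma$ is uniformly distributed on a coset of $N$. By the table, the conditional value of $z+e/2$ is at most $1/3$ if this coset is $A_4$, at most $3/8$ if it is $S_4$, and at most $1/2$ if it is $S_4\setminus A_4$. So $\delta(E)\le3/8$ if $\Delta=1$, and $\delta(E)\le5/12$ if $\Delta=C_2$.

Next let $\Delta=S_3$, and let $\Gamma'$ be of dihedral type. Then $\Gamma'$ is finite, of order $6n$ say, and its reflections are the elements paired with odd cosets. They contribute $1/4$ to $z$ and nothing to $e$. Among the rotations, at most one has $b=0$, one has $|b|=2$, and two have $|b|=1$. So $z\le\frac14+\frac1{8n}$ and $e\le\frac1{24n}+\frac1{3n}$. For $n\ge2$ this gives $\delta(E)\le13/32$.

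Three configurations remain. In each of them $N\times N'$ lies in the commutator subgroup of $H$. So when $j=2$, the character $\xi$ factors through $\Delta$. The table of values of $|a|^2$ and \eqref{avg} now give the following, where the last three columns show $\delta(E)$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\Gamma,\Gamma',\Delta$ & $z$ & $e$ & $\xi=1$ & $j=2,\ \xi\ne1$ & $j\ge4$\\ \hline
$A_4,A_4,C_3$ & $3/16$ & $11/16$ & $17/32$ & $19/96$ & $\le23/64$\\
$S_4,S_4,S_3$ & $7/32$ & $15/32$ & $29/64$ & $25/64$ & $\le43/128$\\
$S_4,S_3,S_3$ & $1/4$ & $3/8$ & $7/16$ & $7/16$ & $\le11/32$
\end{tabular}
\end{center}
For instance, in the second row $z=\frac16\cdot\frac9{16}+\frac12\cdot\frac14$ and $e=\frac16\cdot\frac1{16}+\frac13+\frac12\cdot\frac14$, and the last term of $e$ is lost when $\xi=\eta$. The values of $\delta(E)$ that exceed $5/12$ are exactly those of cases (ii), (iii) and (iv).
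\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Twist-equivalent pairs are covered by Propositions~\ref{twist} and~\ref{soltwist}. For all other pairs, Propositions~\ref{mixed}, \ref{central} and~\ref{solv} give $\ld(S)\ge2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Use Proposition~\ref{solv} if both representations are solvable, Proposition~\ref{mixed} if exactly one is, and Propositions~\ref{central}, \ref{generic} and~\ref{ico} if neither is.
\end{proof}

\section{Proof of Theorem~\ref{t4}}\label{s4}

Call a number \emph{admissible} if it equals $(1-1/m)(1-1/n)$ for some integers $m,n\ge2$. We must show that $2\delta(S)$ is admissible. We will use the factorisations
\begin{equation}\label{adm}
\tfrac12=\tfrac23\cdot\tfrac34,\qquad \tfrac58=\tfrac34\cdot\tfrac56,\qquad
\tfrac7{12}=\tfrac23\cdot\tfrac78,\qquad \tfrac{13}{20}=\tfrac23\cdot\tfrac{39}{40}.
\end{equation}
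If the representations are not both dihedral, then Theorem~\ref{t1} and Propositions~\ref{mixed} and~\ref{solv} leave only the octahedral twists. For these $2\delta(S)$ is $1/2$ or $5/8$. So we may assume that both are dihedral.

\subsection{A common quadratic extension}\label{s4-1}
Let $\pi=I_K^F(\nu)$ and $\pi'=I_K^F(\mu)$, and let $\tau$ generate ${\rm Gal}(K/F)$. Put
\[
u=\nu/\nu^\tau,\quad w=\mu/\mu^\tau,\quad \alpha=\mu/\nu,\quad \beta=\mu/\nu^\tau,\quad
\xi_K=\alpha\alpha^\tau=\beta\beta^\tau .
\]
The first four characters are non-trivial, because $\pi$ and $\pi'$ are cuspidal and distinct. They satisfy
\[
\beta=\alpha u,\qquad \alpha^2=\xi_K\,w/u,\qquad \beta^2=\xi_K\,wu .
\]
We view them as characters of the compact abelian group dual to $\langle\nu,\nu^\tau,\mu,\mu^\tau\rangle$, and in this subsection $\PP$ is the Haar measure of that group.

The eigenvalues agree at all inert places. Hence $2\delta(S)=1-\kappa$, where $\kappa=\PP(\nu+\nu^\tau=\mu+\mu^\tau)$. Two complex numbers of absolute value one are determined, up to order, by their sum if it is non-zero. Therefore $\kappa=\PP(X\cup Y\cup Z)$, where
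\[
X=\{\alpha=\xi_K=1\},\qquad Y=\{\beta=\xi_K=1\},\qquad Z=\{u=w=-1\}.
\]
On $Z$ we have $\alpha^2=\xi_K$ and $\beta=-\alpha$, so
\begin{equation}\label{Z}
Z\cap\ker\xi_K\subset X\cup Y.
\end{equation}
We show that $1-\kappa$ is admissible whenever $\kappa>1/3$.

\smallskip
\emph{Case 1: $w=u^{\pm1}$.} Replacing $\mu$ by $\mu^\tau$ if necessary, we assume that $w=u$. Then $\alpha=\alpha^\tau$, so $\pi'$ is a twist of $\pi$, and $\kappa=\PP(\alpha=1\text{ or }u=-1)$. Let $m,n$ be the orders of $\alpha,u$. If $n$ is odd, or if either order is infinite, then $\kappa$ is $1/m$ or $1/n$. It is then $1/2$ or at most $1/3$.

Otherwise $m$ is finite and $n$ is even. The group $\langle\alpha\rangle\cap\langle u\rangle$ has order at most two, since $\tau$ both fixes and inverts it. If it is trivial, then $1-\kappa=(1-1/m)(1-1/n)$. If not, then $m$ is even and $\alpha^{m/2}=u^{n/2}$, and there are two possibilities.
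\begin{itemize}
\item If $4\mid n$, then $\kappa=\frac1m+\frac1n-\frac2{mn}$. This is $1/2$ for $m=2$, it is $3/8$ for $m=n=4$, and it is at most $1/3$ otherwise.
\item If $n\equiv2\pmod4$, then $\kappa=\frac1m+\frac1n$. For $\{m,n\}=\{2,2k\}$ we get $1-\kappa=\frac12(1-\frac1k)$, where $k\ge2$ because $\beta\ne1$. Otherwise $\kappa>1/3$ only for $(m,n)=(4,6)$ and $(4,10)$, where $1-\kappa$ is $7/12$ and $13/20$.
\end{itemize}
By \eqref{adm}, this settles Case 1. We also record what the formulas give for $m=2$. If $\chi$ is quadratic and $\pi\otimes\chi\not\simeq\pi$, then
\begin{equation}\label{quad}
\delta(S(\pi,\pi\otimes\chi))\ge c(\pi):=
\begin{cases}1/8&\text{if $\pi$ has projective image $V$ (that is, $n=2$)},\\ 1/6&\text{otherwise.}\end{cases}
\end{equation}

\emph{Case 2: $w\ne u^{\pm1}$ and $\xi_K=1$.} The orders $m,n$ of $\alpha,\beta$ are at least three, and by symmetry we may take $m\le n$. By \eqref{Z}, $\kappa=\PP(\alpha=1\text{ or }\beta=1)$. If $n$ is infinite, then $\kappa\le1/3$. Otherwise $\kappa=\frac1m+\frac1n-\frac g{mn}$, where $g$ is the order of $\langle\alpha\rangle\cap\langle\beta\rangle$.

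For $g=1$ we get $1-\kappa=(1-1/m)(1-1/n)$. This is $4/9$ for $m=n=3$ and is at least $1/2$ otherwise. For $g=m$ we get $\kappa\le1/3$. For $1<g<m$, the inequality $\kappa>1/3$ forces $m=n=4$ and $\kappa=3/8$.

\smallskip
\emph{Case 3: $w\ne u^{\pm1}$ and $\xi_K\ne1$.} We show that $\kappa=3/8$ or $\kappa\le1/3$. Let $k,l\ge2$ be the orders of $w/u$ and $wu$. Let $j$ be the order of $\alpha$, and hence of $\beta$, modulo $D=\langle u,w\rangle$. Since $\tau$ inverts $D$ and $\xi_K\ne1$, we have $j\ge2$.

On $(X\cup Y)\setminus Z$ we have $w=u^{\pm1}$, and the values of $u$ and $w$ determine that of $\alpha$. Since $\PP(Z)\le\PP(u=w=1)$, it follows that
\[
\kappa\le\PP(Z)+\frac1j\Big(\frac1k+\frac1l-\PP(u=w=1)-2\PP(Z)\Big)\le\PP(Z)+\frac{1-3\PP(Z)}j .
\]
For $j\ge3$ this is at most $1/3$.

Let $j=2$. Then $\xi_K=\alpha^2u/w$ lies in $D$, so it is quadratic and is constant on $Z$. Both $X$ and $Y$ are proper subgroups of $\ker\xi_K$, since $\alpha,\beta\notin D$. The union of two proper closed subgroups of a compact group has measure $3/4$ or at most $2/3$. By \eqref{Z}, this proves the claim if $Z\subset\ker\xi_K$.

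Otherwise $Z$ is non-empty and $\xi_K=-1$ on it. The group $D_0=\langle w/u,wu\rangle$ is trivial on $Z$ and has index at most two in $D$. Hence $D=D_0\times\langle\xi_K\rangle$. With $n=|D_0|\ge\max(k,l)$, we find
\[
\PP(X)=\frac1{4k},\quad \PP(Y)=\frac1{4l},\quad \PP(X\cap Y)=\frac1{4n},\quad \PP(Z)=\frac1{2n}.
\]
So $\kappa=\frac14(\frac1k+\frac1l+\frac1n)$. This is $3/8$ if $n=2$, and at most $1/3$ if $n\ge3$.

\smallskip
Pairs that are not twist-equivalent fall under Cases 2 and 3. There we found that $\delta(S)=2/9$ or $\delta(S)\ge1/4$.

\subsection{No common quadratic extension}
It remains to show that $\delta(S)\ge1/3$ in this case. Let $\chi$ be a quadratic self-twist of $\pi$. It is not a self-twist of $\pi'$, and
\[
S(\pi',\pi'\otimes\chi)=\{\chi=-1,\ b\ne0\}\subset\{a=0,\ b\ne0\}.
\]
By \eqref{quad}, the last set has density at least $c(\pi')$. If $\pi$ has projective image $V$, there are three choices of $\chi$, and at most two of them equal $-1$ at any place. The density is then at least $\frac32c(\pi')$.

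We add the corresponding bound for the disjoint set $\{a\ne0,\ b=0\}$. This shows that $\delta(S)$ is at least $\frac16+\frac16$, $\frac14+\frac18$ or $\frac3{16}+\frac3{16}$, according as neither, one or both of the projective images are $V$. \qed

\section{Examples}\label{s5}

Sections~\ref{s5-1} and~\ref{s5-2} prove Theorem~\ref{t5}, and with it the sharpness in Corollary~\ref{c3}.

\subsection{Dihedral examples}\label{s5-1}
Let $m,n\ge2$, let $K/F$ be quadratic, and let $v_1,v_2$ be two split places of odd residue characteristic. By the Grunwald--Wang theorem \cite[Chapter IX]{NSW}, there is a Hecke character $\theta$ of $K$ of order $m$ whose local component has order $m$ at one place above $v_1$ and is trivial at the other three places above $v_1,v_2$. Choose $\varphi$ of order $n$ in the same way, with $v_1$ and $v_2$ interchanged.

Take $\nu=\varphi/\theta$ and $\mu=\varphi/\theta^\tau$ in Section~\ref{s4-1}. Then $\alpha=\theta/\theta^\tau$ and $\beta=\varphi/\varphi^\tau$ have orders $m$ and $n$, and the groups they generate meet trivially. In particular $u=\beta/\alpha$ and $w=\alpha\beta$ are non-trivial, so both induced representations are cuspidal. Since $\xi_K=1$, the inclusion \eqref{Z} gives $2\delta(S)=(1-1/m)(1-1/n)$.

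\subsection{Examples for Theorem~\ref{t2}}\label{s5-2}
The groups ${\rm SL}_2(\F_3)$ and $\GL_2(\F_3)$ have faithful two-dimensional complex representations, of tetrahedral and octahedral type respectively. Their determinants factor through the quotients $C_3$ and $S_3$. By Shafarevich's theorem \cite[Chapter IX]{NSW}, the solvable groups
\[
{\rm SL}_2(\F_3)\times_{C_3}{\rm SL}_2(\F_3),\qquad \GL_2(\F_3)\times_{S_3}\GL_2(\F_3),\qquad \GL_2(\F_3)
\]
are Galois groups over $F$. For the first two, compose one such representation with the two projections. For the third, pair it with the two-dimensional irreducible representation of $S_3$. All of these Artin representations are automorphic \cite{La80,Tu81}, and they give pairs of types (ii), (iii) and (iv).

The odd icosahedral pair $\pi,\pi'$ over $\Q$ in \cite[Section 4.3]{Wa14a} is built from the two irreducible representations of ${\rm SL}_2(\F_5)$ of degree two. These have the same symmetric cube, so the pair is of type (i). By the character table, $a=b=0$ with density $1/4$, $a=b\ne0$ with density $7/20$, and $|a|\ne|b|$ elsewhere. Now twist $\pi'$ by a quadratic character that ramifies at a prime where $\pi$ and $\pi'$ do not. The new pair has $\delta(E)=\frac14+\frac7{40}$, so $\delta(S)=23/40$.

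\subsection{The limits of the method}\label{s5-3}
For $1\le k<n$ put $x_k=2\cos(k\pi/n)$ and $c_k=\frac2n\sin^2(k\pi/n)$. The measure with mass $c_k$ at $x_k$ is the Gauss quadrature rule for the Sato--Tate measure, and is exact up to degree $2n-3$.

For $n=6$ it has the Sato--Tate moments up to degree nine, and it has mass $1/3$ at $0$. Eigenvalues with this distribution, independent of a quadratic character $\chi$, would give $\delta(S(\pi,\pi\otimes\chi))=1/3$.

For $n=7$ we have $U_5(x_k)=(-1)^{k+1}$. Give the point $(x_k,x_l)$ the mass
\[
c_kc_l\big(1+U_5(x_k)U_5(x_l)\big)\ge0 .
\]
This is a cubature rule of the kind constructed by Morrow and Patterson \cite{MP78}. If $i+j\le9$, then one of $U_i,U_j$ has degree at most four, and is orthogonal to $U_5$ for the weights $c_k$. So this measure has the same moments up to degree nine as the product of two Sato--Tate measures. Its mass on the diagonal is $2\sum c_k^2=3/7$.

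We do not suggest that these measures come from automorphic representations. They show that moments of degree at most nine cannot by themselves improve the constants $1/3$ and $4/7$.

\end{document}
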